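\documentclass[a4paper,preprint,prl]{revtex4}

\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\B}{\mathcal{B}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\claim}[2]{\par\smallskip\noindent(#1)~\emph{#2}\par\smallskip}

\begin{document}

\title{Computing with Arbitrary Noisy Gates - Susceptibility and Thresholds of Boolean Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The noise that Boolean formulas can tolerate is determined for arbitrary logical gates. For every finite complete gate set with gate error $\epsilon$, the critical value of $1/(1-2\epsilon)$ is proved to lie within one unit of a susceptibility that is read off from the truth tables. For almost every gate with $k$ inputs the threshold is that of a majority gate with $\log_2k+O(1)$ inputs, and it is found exactly on nearly all of every second dyadic range of $k$. It lies far above the transition of layered random formulas, and strictly below the threshold of circuits built from the same gate.
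\end{abstract}
\maketitle

Every physical realization of logic makes mistakes, and these become harder to avoid as components shrink~\cite{Borkar}. In molecular, neural and nanoscale systems one also has little say in which logical operation a component performs. It is therefore natural to ask how much noise a \emph{given} operation can tolerate.

The standard setting for this question is due to von Neumann~\cite{VonNeumann}. The output of each gate in an acyclic \emph{circuit} is inverted independently with probability $\epsilon$, and one tries to compute every Boolean function with an error that stays bounded away from $1/2$. A \emph{formula} is a circuit that is a tree, so that the output of a gate drives one input of one gate. Pippenger proved that formulas fail above some noise level~\cite{Pippenger}. The exact level is known when all gates of a given odd fan-in are available, majority being the best of them~\cite{Hajek,EvansSchulman}, and for NAND and the other two-input gates~\cite{EvansPippenger,Unger}. Networks of $k$-input NAND gates have been examined by bifurcation analysis~\cite{Gao}. The upper bounds that cover a general gate~\cite{Pippenger,EvansSchulman,Signal} depend only on its fan-in. Shutty, Wootters and Hayden~\cite{Shutty} showed that random mixtures of circuits compute reliably precisely when they provide a noisy negation and an amplifier of small biases, which leaves the problem of deciding when an amplifier exists. They also remarked that they knew of no gates for which circuits exceed the bound obtained for formulas.

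A typical-case approach was developed by Mozeika, Saad and Raymond~\cite{MSR}. They derived the macroscopic dynamics of randomly wired layers of noisy gates, and found phase transitions at the known thresholds for majority and NAND. Their equations apply to any gate, and the transition of a balanced gate was later bounded by that of majority~\cite{MS}. Such a transition, however, belongs to one ensemble of formulas. It does not say what the best formula built from the gate can do.

This Letter gives upper and lower bounds on the threshold of \emph{every} finite complete gate set. The bounds are expressed through one susceptibility and become asymptotically equal as it grows. Under a simple symmetry condition they coincide. We then evaluate the susceptibility of a typical gate, and find that layered formulas, general formulas and circuits have three different thresholds.

We use spins $\pm1$ and write $\theta=1-2\epsilon\in(0,1)$. A gate $\alpha:\{-1,1\}^k\to\{-1,1\}$ is extended to the multilinear polynomial $\alpha(\vm)$, its mean when the inputs are independent with magnetizations $m_1,\ldots,m_k$. In a formula the inputs of a gate come from disjoint subtrees, so its output magnetization is exactly
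\begin{equation}
M=\theta\,\alpha(\vm).\label{eq:gate}
\end{equation}
Leaves are noiseless and carry constants or variables, and a variable may label many leaves. Let $\B$ be a finite set of gates of fan-in at most $k$. We assume that it is \emph{complete}: with constants and without noise it expresses every Boolean function.

Denote by $M(\vx)$ the output magnetization of a formula on input $\vx$. We say that $\B$ \emph{computes reliably} if there is $\gamma>0$ such that every Boolean function $f$, of any number of variables, has a formula with $f(\vx)M(\vx)\ge\gamma$ for all $\vx$. The error probability is then at most $(1-\gamma)/2$. We say that $\B$ \emph{separates} if there is $\gamma>0$ such that every $f$ has a formula with $M(\vx)-M(\vx')\ge\gamma$ whenever $f(\vx)=1$ and $f(\vx')=-1$. Separation allows the decision level to differ from zero. As shown below, two noisy three-input majority gates (MAJ-3) near the output remove this offset. The threshold $\epsilon^*$ is the supremum of the noise levels at which $\B$ separates, or $0$ if there are none.

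A \emph{restriction} $g$ is a function obtained from a gate of $\B$ by freezing some of its inputs, possibly none or all. It is realized by a single noisy gate. Its susceptibility is $\chi(g)=\sum_i|\partial_ig(\vzero)|$, the sum of the moduli of its linear Fourier coefficients. Taking maxima over restrictions, define
\begin{equation}
\chi=\max_g\chi(g),\qquad
\chi_+=\max_g\bigl[\chi(g)+|g(\vzero)|\bigr],\qquad
\chi_0=\max_{g:\,g(\vzero)=0}\chi(g).\label{eq:chi}
\end{equation}
Clearly $\chi_0\le\chi\le\chi_+\le\chi+1$. The main result consists of three statements, valid for every finite complete $\B$.

\claim{i}{If $\theta\chi_+<1$, then $\B$ does not separate, and so does not compute reliably.}
\claim{ii}{If $\theta(\chi-1)>1$, then $\B$ separates.}
\claim{iii}{If MAJ-3 is a restriction, then separation implies reliable computation, and both hold as soon as $\theta\chi_0>1$.}

\noindent In particular
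\begin{equation}
\chi-1\le\frac{1}{1-2\epsilon^*}\le\chi+1,\label{eq:main}
\end{equation}
and $1/(1-2\epsilon^*)=\chi$ exactly whenever MAJ-3 is a restriction and $\chi_0=\chi_+$.

We begin with (i). A biased input can be viewed as a mixture of a frozen and an unbiased one. This device is familiar from work on the coin problem, where Tal used it to bound responses by linear Fourier coefficients~\cite{Agrawal} (see also~\cite{CHHL}). Given $\alpha\in\B$ and $\vm$, freeze input $i$ to $\sgn m_i$ with probability $|m_i|$, independently for each $i$, and call the resulting restriction $g$. By multilinearity, $\alpha(\vm)$ is the average of $g(\vzero)$. Similarly $(1-|m_i|)\partial_i\alpha(\vm)$ is the average of $\partial_ig(\vzero)$, the latter being $0$ when $i$ is frozen. Hence
\begin{equation}
\sum_i(1-|m_i|)\,|\partial_i\alpha(\vm)|\le\chi_+-|\alpha(\vm)|.\label{eq:response}
\end{equation}
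The weight $1-|m|$ is a differential form of the comparison with a symmetric channel used for majority in~\cite{Hajek,EvansSchulman}.

Take any formula and fix all variables except $x_j$. Replace the leaves labelled $x_j$ by independent spins of magnetization $u\in[-1,1]$, and let primes denote derivatives in $u$. Define the height $h$ of a gate as the smallest number of gates, itself included, on a path down to such a leaf. If there is no such path then $M'=0$. With $\lambda=\theta\chi_+<1$ and $\kappa=k/(1-\lambda)$, we claim that the output of every gate of height $h$ obeys
\begin{equation}
|M'|\le\kappa\lambda^{h-1}(1-|M|).\label{eq:decay}
\end{equation}
The proof is by induction on the tree. For $h=1$, the inputs that are $x_j$-leaves contribute at most $k$ to $|M'|$, since $|\partial_i\alpha|\le1$. All other inputs satisfy $|m_i'|\le\kappa(1-|m_i|)$. Equations (\ref{eq:gate}) and (\ref{eq:response}) then give $|M'|\le k+\kappa(\lambda-|M|)=\kappa(1-|M|)$. For $h\ge2$, every input satisfies $|m_i'|\le\kappa\lambda^{h-2}(1-|m_i|)$. Thus $|M'|\le\kappa\lambda^{h-2}(\lambda-|M|)$, and (\ref{eq:decay}) follows from $\lambda-|M|\le\lambda(1-|M|)$.

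We conclude as in~\cite{Pippenger}. At most $k^L$ leaves have fewer than $L$ gates above them. In a formula for the parity of more than $k^L$ variables, some $x_j$ labels none of these leaves. Integrating (\ref{eq:decay}) from $u=-1$ to $u=1$ shows that inverting $x_j$ changes the output magnetization by at most $2\kappa\lambda^{L-1}$. Since $L$ is arbitrary, no $\gamma>0$ serves for all functions. This proves (i).

The difficulty in (ii) is that the best restriction may be biased. Its iteration need not have any unstable fixed point, and the usual restoring construction is then unavailable. We avoid fixed points altogether. We first build an amplifier at every magnetization, then a formula that represents $f$ at a tiny amplitude, and finally show that amplification preserves the shape of this signal.

Completeness provides two elementary gates. Some gate is not monotone, so NOT is a restriction; it acts as $m\mapsto-\theta m$. Some gate is not affine over GF(2). In its polynomial choose a monomial of least degree among those of degree at least two. Set the variables outside this monomial to $0$, and all but two of its own variables to $1$. The resulting restriction is an AND up to signs, so in spin variables
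\begin{equation}
A(m_1,m_2)=a_0+a_1m_1+a_2m_2+a_3m_1m_2,\qquad |a_i|=1/2.\label{eq:and}
\end{equation}
Both partial derivatives of $A$ are nonzero when $|m_1|,|m_2|<1$.

By a \emph{map} we mean the output magnetization $\psi(u)$ of a formula whose leaves are constants or independent spins of magnetization $u$. Substituting copies of another formula for these spins turns $M(\vx)$ into $\psi(M(\vx))$. Let $K$ be the closure of the set of magnetizations of formulas with constant leaves only. It contains every value $M(\vx)$ of every formula. Chains of NOT gates show that it also contains $0$. The amplifier property that we need is
\begin{equation}
\text{for each }\mu\in K\text{ there is a map with }|\psi'(\mu)|>2.\label{eq:amp}
\end{equation}

To obtain (\ref{eq:amp}), suppose that $P$ and $Q$ are maps ending in a gate, with $P'(\mu)\ge a$ and $Q'(\mu)\le-a$. Initially one can take $P=\theta^2u$, $Q=-\theta u$ and $a=\theta^2$. Choose a restriction with $\chi(g)=\chi$. Assign $P$ to its input $i$ if $\partial_ig(\vzero)\ge0$, and $Q$ otherwise. Write $\psi_i$ for the assigned map and $m_i=\psi_i(\mu)$, so that $|m_i|\le\theta$. Freezing can now be used to \emph{cancel} the bias. Independently for each $i$, keep $\psi_i$ with probability $p_i=1/(1+|m_i|)$, and otherwise replace it by the constant $-\sgn m_i$. Averaged over this choice, input $i$ has magnetization $0$ and slope $p_i\psi_i'(\mu)$ at $u=\mu$. By multilinearity the average slope of the output is
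\begin{equation}
\theta\sum_ip_i\,\psi_i'(\mu)\,\partial_ig(\vzero)\ \ge\ \frac{\theta\chi}{1+\theta}\,a.\label{eq:gain}
\end{equation}
Some choice attains at least this average, and it defines the new $P$. Exchanging the roles of $P$ and $Q$ gives the new $Q$. The factor multiplying $a$ exceeds $1$ exactly when $\theta(\chi-1)>1$. Iteration then proves (\ref{eq:amp}).

Next we show that, at any noise level, every nonconstant $f$ of $n$ variables has a formula with
\begin{equation}
M(\vx)=b+b'\,[f(\vx)+e(\vx)],\qquad b'>0,\quad|e(\vx)|\le1/3,\label{eq:seed}
\end{equation}
where $b$ and $b'$ do not depend on $\vx$. For a nonempty set $J$ of variables, let $M_J(\vx)$ be the magnetization of a chain of $A$ gates that reads each variable of $J$ once. Its coefficient of $\prod_{i\in J}x_i$ is $(\theta a_3)^{|J|-1}\neq0$. By triangularity $f=c+\sum_Jc_JM_J$ for some real coefficients. Put $R=6\cdot2^n$, and take one more chain of $A$ gates, with $N\ge2+\sum_J(1+R|c_J|/\theta^2)$ leaves. Let $H(z_1,\ldots,z_N)$ be its output magnetization as a function of the leaf magnetizations. All the derivatives $h_j=\partial_jH(\vzero)$ are nonzero by (\ref{eq:and}).

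Feed leaf $j$ with a copy of some $M_J$ through $n_j$ NOT gates. To first order this adds $h_j(-\theta)^{n_j}M_J$ to the output. For every small $\eta>0$ we can choose $n_j$ so that $h_j(-\theta)^{n_j}$ has either prescribed sign and a modulus in $[\theta^2\eta,\eta]$. For each $J$, assign leaves with the sign of $c_J$ until their coefficients add up to $R\eta c_J$ within an error $\eta$. The choice of $N$ ensures that there are enough leaves. Feed the remaining ones with constants, attenuated in the same way. With $N$ fixed and $\eta\to0$ the output is $b+R\eta f(\vx)$, up to an error of at most $2^n\eta+O(\eta^2)$. This gives (\ref{eq:seed}) with $b'=R\eta$.

It remains to amplify (\ref{eq:seed}) to a size independent of $f$. Since $K$ is compact, (\ref{eq:amp}) yields a length $s>0$ and a finite family of maps with the following property. On every interval of length at most $s$ that meets $K$, some map of the family has $|\psi'|\ge2$. Let $C$ bound $|\psi''|$ on $[-1,1]$ for the whole family. Let $I_0$ be the smallest interval containing the values (\ref{eq:seed}). The gap between the values with $f=1$ and those with $f=-1$ is at least $|I_0|/2$. As long as $|I_t|\le s$, apply a suitable map of the family and put $I_{t+1}=\psi(I_t)$. The map is monotone on $I_t$ and the endpoints stay in $K$. The length at least doubles, so the process stops at some $T$ with $|I_T|>s$ and $\sum_{t<T}|I_t|\le2s$.

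On $I_t$ the function $\ln|\psi'|$ varies by at most $C|I_t|/2$. The slopes of the composite map at any two points of $I_0$ therefore differ by a factor of at most $\rme^{Cs}$. The final gap is thus at least $\rme^{-Cs}s/2$. A NOT gate restores the orientation if necessary, and $\B$ separates with $\gamma=\theta\rme^{-Cs}s/2$. This proves (ii). It also shows that (\ref{eq:amp}) alone implies separation.

For (iii) we use that a noisy MAJ-3 gate acts as
\begin{equation}
F(m_1,m_2,m_3)=\frac{\theta}{2}\,(m_1+m_2+m_3-m_1m_2m_3).
\end{equation}
Any magnetization in $K$ can be approximated arbitrarily well by a formula with constant leaves. Since all expressions below are polynomials, we may treat such inputs as exact, provided that we conclude with strict inequalities. Suppose that $M$ separates a nonconstant $f$ with gap $\gamma$. Let $M_+$ be its least value on $f=1$, let $M_-$ be its greatest value on $f=-1$, and put $c=(M_++M_-)/2$. Both $M_\pm$ belong to $K$, and $F(M_+,M_-,0)=\theta c$. The formula with magnetization
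\begin{equation}
-\theta F(-\theta M,\theta c,0)=\frac{\theta^3}{2}\,(M-c)
\end{equation}
has the sign of $f$ and modulus greater than $\theta^3\gamma/5$. Hence it computes $f$ reliably, and it uses only two MAJ-3 gates besides those of $\B$.

Now let $\mu\in K$, and note that $F(\mu,1,-1)=\theta\mu$. The maps $Q(u)=F(-\theta u,\theta\mu,0)=\theta^2(\mu-u)/2$ and $P=-\theta Q$ vanish at $\mu$ and have slopes of opposite signs. Repeat the construction leading to (\ref{eq:gain}) with a restriction that has $g(\vzero)=0$ and $\chi(g)=\chi_0$. No freezing is needed, the new maps again vanish at $\mu$, and $a$ is multiplied by $\theta\chi_0$. Thus $\theta\chi_0>1$ implies (\ref{eq:amp}), which completes the proof of (iii).

To compare with known thresholds, let $\langle\cdots\rangle$ denote the average over independent unbiased spins $\xi_i$, and put $\nu_r=\langle|\xi_1+\cdots+\xi_r|\rangle$. This sequence is nondecreasing, and for odd $d$
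\begin{equation}
\nu_{d+1}=\nu_d=\frac{d}{2^{d-1}}\binom{d-1}{(d-1)/2},\qquad
\nu_{d+2}-\nu_d=\frac{\nu_d}{d+1},\qquad
\nu_d^2=\frac{2d}{\pi}+O(1).
\end{equation}
For a restriction with $r$ free inputs, maximizing over signs $\sigma_0,\ldots,\sigma_r$ gives
\begin{equation}
\chi(g)+|g(\vzero)|=\max_\sigma\langle g\,w_\sigma\rangle\le\nu_{r+1},\qquad
w_\sigma(\vxi)=\sigma_0+\sum_{i=1}^r\sigma_i\xi_i.\label{eq:w}
\end{equation}
The gate MAJ-$d$ is balanced and has susceptibility $\nu_d$. For odd $d\ge3$, a gate set of fan-in at most $d$ that provides MAJ-$d$ and NOT therefore has $\chi_0=\chi_+=\nu_d$. Statements (i) and (iii) reproduce the threshold of~\cite{Hajek,EvansSchulman},
\begin{equation}
\epsilon_d=\frac12-\frac1{2\nu_d}.
\end{equation}
For NAND one has $\chi=1$ and $\chi_+=3/2$, while $1/(1-2\epsilon^*)=(1+\sqrt7)/3$~\cite{EvansPippenger}. So the window in (\ref{eq:main}) cannot be closed in general.

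For other gates, (\ref{eq:main}) turns any estimate of linear Fourier coefficients into an estimate of the threshold. If $\B$ consists of NOT and monotone gates, $\chi$ is the largest average sensitivity of a restriction. A function with a decision tree of depth $d$ has $\chi(g)\le\sqrt d$~\cite{OS}. Gates of this kind therefore have $1/(1-2\epsilon^*)\le\sqrt d+1$, although their fan-in may be exponential in $d$.

We now turn to a typical gate. Draw $\alpha$ uniformly from all Boolean functions of $k$ inputs and take $\B=\{\alpha\}$. Let $D$ be the largest odd integer with $2^D\le k$. Let $\tilde D$ be the largest odd integer with $2^{\tilde D}\le(k/2)\log_2(\tilde D+2)$, so that $\tilde D=\log_2k+\log_2\log_2\log_2k+O(1)$. The following hold with probability tending to one as $k\to\infty$.

\claim{iv}{Formulas compute reliably for $\epsilon<\epsilon_D$ and do not separate for $\epsilon>\epsilon_{D+2}$. Hence $(1-2\epsilon^*)^{-2}=(2/\pi)\log_2k+O(1)$. If $k\le2^{D+1}(1-2/\sqrt D)$, then $\epsilon^*=\epsilon_D$ exactly.}
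\claim{v}{Circuits compute reliably for $\epsilon<\epsilon_{\tilde D}$, and $\epsilon_{\tilde D}>\epsilon_{D+2}\ge\epsilon^*$.}
\claim{vi}{For all $\epsilon\ge(\ln k)/k$, the output magnetization of a formula with all leaves at the same depth $L\ge2$ varies by at most $2^{2-L}$ over its inputs.}

\noindent By (iv), the bounds in terms of fan-in overestimate the useful number of inputs of a typical gate exponentially. Restrictions of random functions were studied for other purposes in~\cite{Agrawal,Stifling}; in particular, Ref.~\cite{Agrawal} bounds their linear coefficients by a union bound. To get an exact threshold we must also exclude restrictions with just one input too many.

For the lower bound in (iv), let $Z$ count the $D$-dimensional subcubes on which $\alpha$ equals MAJ-$D$. There are $N=\binom kD2^{k-D}$ subcubes, and each succeeds with probability $p=2^{-2^D}\ge2^{-k}$. So $\overline Z\ge\binom kD2^{-D}\to\infty$, where the bar is the average over $\alpha$. Disjoint subcubes are independent. A subcube meets at most $2^D\binom kD$ others, and shares at most $2^{D-1}\le k/2$ points with each of them. Two such subcubes both succeed with probability at most $p^22^{k/2}$. Therefore
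\begin{equation}
\overline{Z^2}/\overline Z^{\,2}\le1+1/\overline Z+4^D2^{-k/2}\to1,
\end{equation}
and $Z>0$ with high probability by Chebyshev's inequality. Then MAJ-3 and AND are restrictions as well. So is NOT, since $\alpha$ is monotone with vanishing probability. Hence $\{\alpha\}$ is complete, $\chi_0\ge\nu_D$, and (iii) applies.

For the upper bounds we show that, for odd $d$, with high probability
\begin{equation}
k\le2^{d+1}(1-2/\sqrt d)\quad\Longrightarrow\quad\chi_+\le\nu_d.\label{eq:upper}
\end{equation}
Taking $d=D+2$ or $d=D$ and applying (i) then completes (iv). Restrictions with $r\le d$ free inputs are covered by (\ref{eq:w}). For larger $r$ there are $2^{k+1}\binom kr$ choices of a subcube and of the signs $\sigma$. Fix one choice and write $w=w_\sigma$. Let $W$ be the set of points at which $g\neq\sgn w$, with $\sgn0=1$. It is a uniformly random subset of the subcube, and $\langle gw\rangle=\nu_{r+1}-2^{1-r}\sum_{\vxi\in W}|w(\vxi)|$. Markov's inequality applied to $\exp(-\sum_{\vxi\in W}|w(\vxi)|)$ gives
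\begin{equation}
\Pr[\langle gw\rangle>\nu_d]\le\rme^{2^{r-1}(\nu_{r+1}-\nu_d)}\prod_{\vxi}\frac{1+\rme^{-|w(\vxi)|}}{2}\le2^{-2^r(1-\zeta)},\label{eq:chernoff}
\end{equation}
where $\zeta=[(\nu_{r+1}-\nu_d)/2+\langle\rme^{-|w|}\rangle]/\ln2$.

For $d+1\le r\le d+3$, no value of $w$ has probability above $(1+o(1))\sqrt{2/(\pi d)}$, and so $\zeta=O(d^{-1/2})$. For $r=d+1$ the values of $w$ are odd integers $j$, and $\sum_j\rme^{-|j|}=1/\sinh1$. For large $d$ we then have
\begin{equation}
\zeta\le\frac{1+o(1)}{\ln2}\sqrt{\frac{2}{\pi d}}\left(\frac12+\frac1{\sinh1}\right)<\frac{1.6}{\sqrt d}.
\end{equation}
For these three values of $r$ the number of choices is at most $2^{k+O(d^2)}$. The exponent $2^r(1-\zeta)$ in (\ref{eq:chernoff}) exceeds $k$ by at least $0.4\cdot2^{d+1}/\sqrt d$, so the total probability vanishes. For $r\ge d+4$ we use Hoeffding's inequality~\cite{Hoeffding}: a sum $\sum_ia_iS_i$ of independent unbiased spins exceeds $t$ with probability at most $\exp(-t^2/2\sum_ia_i^2)$. Since $\langle w^2\rangle=r+1$,
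\begin{equation}
\Pr[\langle gw\rangle>\nu_d]\le\exp\left[-\frac{\nu_d^2\,2^r}{2(r+1)}\right]\le\exp\left[-\left(\frac8\pi-o(1)\right)k\right].
\end{equation}
There are at most $2\cdot4^k$ choices in all, and $8/\pi>\ln4$. This proves (\ref{eq:upper}).

A circuit can do one thing that a formula cannot: it can connect the same noisy wire to several inputs of a gate. To prove (v), consider $q=\tilde D+2$ symbols, namely $\tilde D$ wires and the two constants. A map $\tau$ from the $k$ inputs \emph{onto} these symbols selects $2^{\tilde D}$ distinct entries of the truth table. It turns $\alpha$ into MAJ-$\tilde D$ with probability $p=2^{-2^{\tilde D}}$. Let $Z$ now count the successful maps among the $(1-o(1))q^k$ candidates.

For two maps $\tau,\tau'$, form the bipartite graph on two copies of the symbols with edges $(\tau(i),\tau'(i))$, and let $q-t$ be its number of components. An entry selected by both maps assigns one spin to each component, with opposite prescribed spins for the two constants. There is no such entry if the graph is connected, and there are at most $2^{q-t-2}=2^{\tilde D-t}$ otherwise. Both maps therefore succeed with probability at most $p^2$ in the first case, and at most $p^2q^{k2^{-t-1}}$ in the second, by the definition of $\tilde D$.

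The components can be chosen in at most $q^{2q}$ ways. Each has a vertex on both sides. If component $l$ has $1+a_l$ and $1+b_l$ vertices on the two sides, then $\sum_la_l=\sum_lb_l=t$. Each of the $k$ inputs thus has at most $\sum_l(1+a_l)(1+b_l)\le q+t+t^2$ possible edges, and
\begin{equation}
\overline{Z^2}/\overline Z^{\,2}\le1+(1+o(1))\,q^{2q}\sum_{t=0}^{q-2}\left[\frac{q+t+t^2}{q^2}\;q^{2^{-t-1}}\right]^k.
\end{equation}
For $t\le\sqrt q$ the bracket is at most $3/\sqrt q$. For larger $t$ it is at most $(1-2/q+2/q^2)(1+o(1/q))$. Both are below $1-1/q$ for large $q$. Since $q=O(\log k)$, the right-hand side tends to $1$, and $Z>0$ with high probability. Every formula over MAJ-$\tilde D$ and NOT is then a circuit over $\alpha$ with the same noise. As $\tilde D-D\to\infty$, this proves (v).

For particular gates the advantage of circuits is much larger. Take $d\ge3$ pairs of inputs, with $d$ odd. Let the output be the majority of the pairs if the two members of each pair agree, and $-1$ otherwise. NOT is a restriction, and tying each pair gives MAJ-$d$. Circuits therefore compute reliably up to $\epsilon_d$, which tends to $1/2$. A restriction with free inputs in $j$ pairs equals $1$ with probability at most $2^{-j}$, so $\chi(g)\le2j\cdot2^{1-j}\le2$. By (i), formulas fail for every $\epsilon>1/3$.

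Finally we prove (vi). At a vertex of the box $[-t,t]^k$, the value $\alpha(\vm)$ is a sum of independent spins whose squared weights add up to $[(1+t^2)/2]^k$. Apply Hoeffding's inequality at the $2^k$ vertices and use multilinearity. With probability at least $1-2(2/\rme)^k$,
\begin{equation}
\alpha(\vm)^2\le2k\left(\frac{1+t^2}{2}\right)^k\quad\text{on the whole box.}
\end{equation}
For $t=1-2(\ln k)/k\ge\theta$ the right-hand side is $O(1/k)$. From the second layer onwards all magnetizations therefore lie in $[-1/2,1/2]$. For $t=1/2$ the right-hand side is exponentially small, and hence $\sum_i|\partial_i\alpha|<1/2$ on that box. Each further layer at least halves the largest difference in magnetization between two inputs, which gives (vi). In particular, the recursion $m(\ell+1)=\theta\alpha(m(\ell),\ldots,m(\ell))$ of~\cite{MSR} has a globally attracting fixed point. For a typical gate, any ordered phase of that ensemble is confined to $\epsilon<(\ln k)/k$, whereas $\epsilon^*\to1/2$. The agreement found in~\cite{MSR} for majority and NAND thus fails for almost all gates, because the ensemble cannot freeze the inputs of gates above its first layer.

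In summary, the noise tolerance of formulas over any finite complete gate set is fixed, up to one unit in $1/(1-2\epsilon^*)$, by the linear response of its gates with some inputs frozen. This also yields exact thresholds for typical gates, and shows that fan-out raises the threshold of almost every gate. Several questions are not settled here. The formulas constructed in (ii) are very large, and no efficiency is claimed for them. Outside the range stated in (iv), the threshold of a typical gate is only bracketed by two consecutive majority thresholds. The gain in (v) comes from tying inputs together, which adds nothing when all gates of a given fan-in are already available. It therefore does not decide whether circuits and formulas have the same threshold in that case~\cite{Unger}.

\begin{thebibliography}{17}

\bibitem{Borkar} S.~Borkar, IEEE Micro \textbf{25}, 10 (2005).

\bibitem{VonNeumann} J.~von Neumann, in \emph{Automata Studies} (Princeton University Press, Princeton, NJ, 1956), p.~43.

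\bibitem{Pippenger} N.~Pippenger, IEEE Trans. Inf. Theory \textbf{34}, 194 (1988).

\bibitem{Hajek} B.~Hajek and T.~Weller, IEEE Trans. Inf. Theory \textbf{37}, 388 (1991).

\bibitem{EvansSchulman} W.~Evans and L.~Schulman, IEEE Trans. Inf. Theory \textbf{49}, 3094 (2003).

\bibitem{EvansPippenger} W.~Evans and N.~Pippenger, IEEE Trans. Inf. Theory \textbf{44}, 1299 (1998).

\bibitem{Unger} F.~Unger, IEEE Trans. Inf. Theory \textbf{54}, 3693 (2008), arXiv:0711.0351.

\bibitem{Gao} J.~B.~Gao, Y.~Qi, and J.~A.~B.~Fortes, IEEE Trans. Nanotechnol. \textbf{4}, 395 (2005).

\bibitem{Signal} W.~Evans and L.~Schulman, IEEE Trans. Inf. Theory \textbf{45}, 2367 (1999).

\bibitem{Shutty} N.~Shutty, M.~Wootters, and P.~Hayden, in \emph{Proc. 61st IEEE Symposium on Foundations of Computer Science} (2020), arXiv:1809.09748.

\bibitem{MSR} A.~Mozeika, D.~Saad, and J.~Raymond, Phys. Rev. Lett. \textbf{103}, 248701 (2009), arXiv:0908.3981; Phys. Rev. E \textbf{82}, 041112 (2010).

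\bibitem{MS} A.~Mozeika and D.~Saad, IEEE Trans. Inf. Theory \textbf{61}, 637 (2015), arXiv:1206.4851.

\bibitem{Agrawal} R.~Agrawal, Chicago J. Theor. Comput. Sci. \textbf{2020}, article 4 (2020), arXiv:1906.03743.

\bibitem{CHHL} E.~Chattopadhyay, P.~Hatami, K.~Hosseini, and S.~Lovett, Theory Comput. \textbf{15}, article 10 (2019).

\bibitem{OS} R.~O'Donnell and R.~A.~Servedio, SIAM J. Comput. \textbf{37}, 827 (2007).

\bibitem{Stifling} A.~Cornelissen, N.~S.~Mande, and N.~Raja, arXiv:2607.04850 (2026).

\bibitem{Hoeffding} W.~Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).

\end{thebibliography}

\end{document}
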